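\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\CB}{C^{\mathrm{Bayes}}}

\begin{document}

\title{Optimal excess risk bounds for classification with imperfect training labels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cannings, Fan and Samworth gave a condition on feature- and class-dependent label noise under which the excess risk of any classifier is at most a constant multiple of its excess risk for a noisy label. We find the best possible inequality between these two quantities, with no condition on the noise, and show that even this inequality can miss the optimal rate of convergence, whichever classifier is used. We then prove a bound that asks no more of the noise than their condition, and in which the noisy excess risk does not appear. Together with new lower bounds, it determines the minimax excess risk up to constant factors under H\"older, margin and strong density assumptions, for every smoothness, dimension and non-degenerate margin exponent. The rate was known for smoothness at most one, where it is the same as with perfect labels. For higher smoothness it can be polynomially slower, and it carries a logarithmic factor on an explicit critical set. Apart from one-dimensional and boundary cases, where it may lose an iterated logarithm, a single classifier with no tuning parameters attains all of these rates.
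\end{abstract}

\section{Introduction}

Training labels are often supplied by people or algorithms that make mistakes, and the chance of a mistake typically depends both on the true class and on how hard the observation is to recognise. One would like to know how much accuracy on correctly labelled test data is lost as a result. Homogeneous and class-dependent errors were studied by \citet{AL} and \citet{Nat}, among many others, and feature-dependent errors by \citet{Menon}.

For errors that depend on both the features and the class, \citet[Theorem~1(ii)]{CFS} gave a condition, involving no smoothness of the noise, under which every classifier $C$ satisfies
\begin{equation}\label{eq:CFS}
\cE(C)\le \tilde\cE(C)/\theta .
\end{equation}
Here $\cE$ and $\tilde\cE$ are the excess risks for a true and a noisy test label, and $\theta\in(0,1]$ measures the signal that survives the noise. \citet{Zhu} extended this inequality to several classes and to noise that may change the Bayes classifier, and obtained nearly matching bounds for hypothesis classes of finite dimension; see also \citet{IG}. Conversions between source and target risks also appear in work on transfer learning \citep{FGK,HK,CF}.

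The closest nonparametric results are those of \citet{CW}, whose posterior drift model contains the noise condition behind~\eqref{eq:CFS}. Suppose that the true regression function has H\"older smoothness $\beta\le1$ in dimension $d$, that the margin exponent $\alpha$ satisfies $\alpha\beta\le d$, and that the strong density assumption holds. Their theorems then give the minimax rate $n^{-\Gamma_0}$, where
\[
\Gamma_0=\frac{\beta(1+\alpha)}{2\beta+d}
\]
is the exponent found by \citet{AT} for perfect labels. Their adaptive classifier loses a logarithmic factor. The extensions of \citet{LLS} and \citet{RCS} also take $\beta\le1$ and pay logarithmic factors for adaptation. There is a reason for the restriction on $\beta$. The noisy regression function need not even be continuous, so that local averaging preserves its sign, but local polynomial fitting, which uses negative weights, may not. To our knowledge, the rate for $\beta>1$ has not been determined without assumptions on the smoothness of the noise.

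We first settle what can be deduced from the noisy excess risk. Theorem~\ref{thm:exact} replaces~\eqref{eq:CFS} by an inequality that holds for all noise mechanisms and is attained for each of them. Even this inequality can fall polynomially short of the optimal rate (Proposition~\ref{prop:limit}). We therefore prove a different kind of bound, Theorem~\ref{thm:oracle}, in which the noise enters only through an effective sample size $n\theta^2$.

Our main result, Theorem~\ref{thm:minimax}, gives the minimax excess risk under exactly the noise condition of \citet{CFS}. It covers all $\beta$ and $d$ and all non-degenerate $\alpha>0$, and its upper and lower bounds agree up to constants, including in their dependence on $\theta$. It shows that the robustness of rates to label noise seen in earlier work does not extend to higher smoothness. The rate can deteriorate even when the only effect of the noise is to replace a small fraction of the labels by the prediction of the Bayes classifier.

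Section~\ref{sec:setting} describes the model, Section~\ref{sec:bounds} contains the two general bounds, and Section~\ref{sec:rates} treats rates of convergence. All proofs are in the appendix.

We write $B_x(r)$ for the closed Euclidean ball with centre $x$ and radius $r$, and $\partial_v$ for the derivative in direction $v$. The $j$th derivative of $f$ has norm $\|D^jf(x)\|=\sup_{\|v\|=1}|\partial_v^jf(x)|$. A number is \emph{dyadic} if it is an integer power of 2. We set $z_+=\max(z,0)$ and $\sgn 0=0$. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided inequalities up to constant factors. An example gives a first impression of the results.

\begin{example}\label{ex:two}
Let $\beta=2$ and $d\ge2$, and put $\alpha_0=(d+3)/(d+5)$. For fixed noise parameters, the minimax excess risk is of order
\[
\begin{cases}
n^{-2(1+\alpha)/(d+4)}&\text{if }0<\alpha<\alpha_0,\\
n^{-4/(d+5)}\log n&\text{if }\alpha=\alpha_0,\\
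n^{-4/(d+5)}&\text{if }\alpha_0<\alpha\le1,\\
n^{-2(1+\alpha)/(d+4+\alpha)}&\text{if }1<\alpha\le d.
\end{cases}
\]
Only the first line matches the rate $n^{-2(1+\alpha)/(d+4)}$ available with perfect labels. In the standard case $\alpha=1$, the noise changes $n^{-4/(d+4)}$ into $n^{-4/(d+5)}$. By contrast, \citet{CFS} retain the rate $n^{-4/(d+4)}$ for the nearest neighbour classifier under conditions that make the noise a smooth function of the regression function near the decision boundary.
\end{example}

\section{Statistical setting}\label{sec:setting}

Let $(X,Y,\tilde Y)$ take values in $\mathcal X\times\{0,1\}^2$, where $Y$ is the true label and $\tilde Y$ the recorded one. Denote the distributions of $(X,Y)$ and $X$ by $P$ and $P_X$. The training data are $n$ independent copies of $(X,\tilde Y)$. We use the centred regression functions
\[
f(x)=2\mathbb P(Y=1\mid X=x)-1,\qquad \tilde f(x)=2\mathbb P(\tilde Y=1\mid X=x)-1 .
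\]
With $\rho_y(x)=\mathbb P(\tilde Y\ne Y\mid X=x,Y=y)$, they are related by
\begin{equation}\label{eq:ftilde}
\tilde f=(1-\rho_0-\rho_1)f+\rho_0-\rho_1 .
\end{equation}
The Bayes classifier is $\CB=\one_{\{f\ge0\}}$, and the excess risk of a classifier $C$ is
\[
\cE(C)=\mathbb P\{C(X)\ne Y\}-\mathbb P\{\CB(X)\ne Y\}=\E\bigl[|f(X)|\one_{\{C(X)\ne\CB(X)\}}\bigr].
\]
If $C$ depends on the training data, these are independent of the test point and are included in the expectation. Replacing $(Y,f)$ by $(\tilde Y,\tilde f)$ defines $\tilde C^{\mathrm{Bayes}}$ and $\tilde\cE$.

For $\rho^*\in(0,1/2)$ and $a^*\in[0,1)$, the condition of \citet[Theorem~1(ii)]{CFS} is the following.
\begin{description}
\item[\normalfont\emph{Assumption} N.] For $P_X$-almost all $x$ with $f(x)\ne0$,
\[
\rho_0(x)+\rho_1(x)\le2\rho^*\quad\text{and}\quad\frac{\rho_1(x)-\rho_0(x)}{f(x)\{1-\rho_0(x)-\rho_1(x)\}}\le a^* .
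\]
\end{description}
Put $\theta=(1-2\rho^*)(1-a^*)$ and $N=n\theta^2$. By~\eqref{eq:ftilde}, Assumption~N implies that
\begin{equation}\label{eq:signal}
\tilde f\sgn f\ge\theta|f|\quad P_X\text{-almost everywhere}.
\end{equation}
Our upper bounds use only~\eqref{eq:signal}, while our lower bounds hold within Assumption~N.

\section{General excess risk bounds}\label{sec:bounds}

\subsection{Arbitrary classifiers}

In this subsection $\mathcal X$ is any measurable space and the noise is unrestricted. Let $s=(\tilde f\sgn f)_+$, which is twice the signal strength of \citet{FGK}, and for $\epsilon\ge0$ define
\[
\Omega(\epsilon)=\inf_{\kappa\ge0}\Bigl\{\kappa\epsilon+\int(|f|-\kappa s)_+\,dP_X\Bigr\}.
\]

\begin{theorem}\label{thm:exact}
Every classifier $C$ satisfies $\cE(C)\le\Omega\bigl(\tilde\cE(C)\bigr)$. If $P_X$ is non-atomic, then for each $\epsilon\ge0$ there is a classifier with $\tilde\cE(C)\le\epsilon$ and $\cE(C)=\Omega(\epsilon)$.
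\end{theorem}

The proof is a Neyman--Pearson argument. Under~\eqref{eq:signal}, the choice $\kappa=1/\theta$ gives~\eqref{eq:CFS}. Bounding the integral by $P_X(\kappa s<|f|)$ gives the binary case of \citet[Lemma~1]{Zhu}.

The weakness of any such inequality is that $|\tilde f|$ may be large where $|f|$ is tiny. Errors there are nearly harmless and may be unavoidable, but they can dominate $\tilde\cE(C)$.

\subsection{A bound in terms of the true distribution}\label{sec:oracle}

From now on $\mathcal X=[0,1]^d$. For $\beta,K>0$, we consider the following condition.
\begin{description}
\item[\normalfont\emph{Assumption} A1.] With $\ell=\lceil\beta\rceil-1$, the function $f$ has an $\ell$ times differentiable extension to $\R^d$ such that $\|D^jf\|\le K$ for $j\le\ell$ and $\|D^\ell f(x)-D^\ell f(y)\|\le K\|x-y\|^{\beta-\ell}$.
\end{description}
Let $\cQ_0,\cQ_1,\ldots$ be nested partitions of $\mathcal X$, where $\cQ_i$ consists of cubes of side $2^{-i}$. Let $i(t)$ be the least $i\ge0$ with $K(d^{1/2}2^{-i})^\beta\le t/4$. Under A1, on each cube of $\cQ_{i(t)}$, the function $f$ is within $t/4$ of a Taylor polynomial. Fix $p\in(0,1/2)$, put $\phi(z)=\min(z,z^p)$, and for $A\subseteq\mathcal X$ and $k>0$ set
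\[
\Phi_i(A,k)=\frac1k\sum_{Q\in\cQ_i}\phi\bigl(kP_X(A\cap Q)\bigr).
\]
This is the probability of $A$, discounted in those cubes where a sample of size $k$ would visit $A$ many times.

In Section~\ref{sec:construction} we construct a classifier $\hat C_n$. It works through decreasing thresholds $u$. At each one it labels the points where $\tilde f$ appears to be above $u$ or below $-u$, by a weighted vote among sets defined by polynomial inequalities, and passes on the remaining points. Apart from the data, its only input is an integer $i_0$, with default value 0, which marks a preferred resolution. Write $\Lambda_i=\log(e+|i-i_0|)$, $A_t=\{|f|\le2t\}$ and
\[
\Psi(t)=\Phi_{i(t)}(A_t,Nt^2)+\min\Bigl\{P_X(A_t),\frac{\Lambda_{i(t)}}{Nt^2}\Bigr\}.
\]

\begin{theorem}\label{thm:oracle}
Assume \eqref{eq:signal} and \emph{A1}, and let $n\ge16$. Then, for any $P_X$,
\[
\cE(\hat C_n)\le c\sum_{t\ \mathrm{dyadic}}t\,\Psi(t),
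\]
where $c$ depends only on $\beta$, $d$ and $p$.
\end{theorem}

The vote is a sleeping experts algorithm \citep{FSSW,BM} with a second-order update \citep{GSE,KE}. Such algorithms have been used to control errors on many subsets at once by \citet{TH} and, with fast rates, by \citet{Sun}. The sets adapt the halfspace containers of \citet{BKMS}. We avoid logarithmic factors by concentrating the prior weights on the region that is still unlabelled. A related stratification by noise level was used by \citet{HWX} for hypothesis classes that contain the Bayes classifier. We make no claim that $\hat C_n$ is computationally efficient.

\section{Asymptotic properties}\label{sec:rates}

\subsection{The minimax rate}

For $\alpha>0$, we add margin and strong density assumptions.
\begin{description}
\item[\normalfont\emph{Assumption} A2.] $P_X(|f|\le t)\le Kt^\alpha$ for all $t>0$.
\item[\normalfont\emph{Assumption} A3.] $P_X$ has a Lebesgue density bounded by $K$, and $P_X(B_x(r))\ge r^d/K$ for all $x\in\supp P_X$ and $r\in(0,1]$.
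\end{description}
As in \citet{CW}, A2 requires that $P_X(f=0)=0$. By Lebesgue's differentiation theorem, A3 is equivalent, up to constants, to the strong density assumption of \citet{AT}. Let $\mathcal P=\mathcal P(\alpha,\beta,K)$ be the class of $P$ satisfying A1--A3, and let
\[
\mathcal M_n=\inf_{C_n}\sup\cE(C_n),
\]
where the infimum is over classifiers based on the noisy training data. Here and below, the supremum is over $P\in\mathcal P$ and all noise satisfying Assumption~N.

We assume that $\alpha\min(1,\beta)\le d$. Otherwise the class is degenerate, in that $|f|$ is bounded away from zero on $\supp P_X$; see Lemma~\ref{lem:geometry}. Let $q\ge0$ be the largest integer with $q<\beta$ and $\alpha q\le1$, let $b=\min(\beta,q+1)$, and put
\[
\Gamma_1=\frac{\beta(1+\alpha)}{2\beta+d+\alpha(\beta-b)},\qquad
\Gamma_2=\frac{\beta(q+1)}{\beta(2q+1)+q(d-1)} .
\]
Define $\Gamma=\min(\Gamma_1,\Gamma_2)$ if $\alpha b\le d$. The case $\alpha b>d$ can occur only when $d=1$ and $q\ge1$, and there we set $\Gamma=\Gamma_2$. Call the parameters \emph{critical} if $\alpha b\le d$, $b=\beta$ and $\Gamma_1=\Gamma_2$.

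\begin{theorem}\label{thm:minimax}
Let $\alpha,\beta>0$ satisfy $\alpha\min(1,\beta)\le d$, and let $K\ge K_0(\alpha,\beta,d)$. Suppose that $N=n\theta^2\ge N_0$, where $N_0$ depends only on $\alpha,\beta,d$ and a positive lower bound for $\rho^*$.

(i) With constants depending only on $\alpha,\beta,d$ and $K$,
\[
\mathcal M_n\asymp\begin{cases}N^{-\Gamma}\log N&\text{if the parameters are critical},\\ N^{-\Gamma}&\text{otherwise}.\end{cases}
\]
The upper bound is attained by $\hat C_n$ for a suitable $i_0$.

(ii) The default choice $i_0=0$ attains this rate whenever $d\ge2$ and $\alpha\min(1,\beta)<d$. In the remaining cases it attains it up to a factor $\log\log N$.
\end{theorem}

If $\beta\le1$ or $\alpha\beta\le1$, then $\Gamma=\Gamma_0$ and the parameters are not critical, so the noise merely replaces $n$ by $n\theta^2$. For $\beta\le1$ this recovers the rate of \citet{CW}, and part~(ii) removes their logarithmic cost of adaptation in the present setting. On the other hand, if $\beta>1$ and $1\le\alpha\le d$, then
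\[
\Gamma=\frac{\beta(1+\alpha)}{2\beta+d+\alpha(\beta-1)}<\Gamma_0 ,
\]
whereas with perfect labels a local polynomial classifier has excess risk $O(n^{-\Gamma_0})$ over $\mathcal P$ \citep{AT}.

Informally, perfect labels allow us to locate the decision boundary by extrapolating from points where the sign of $f$ is not in doubt. The noise can erase this information while preserving the sign, leaving only the observations in a thin layer around the boundary. The exponent $\Gamma_2$ arises when $f$ vanishes to order $q$ along a hypersurface, and has the form of the boundary fragment rates of \citet{MT} and \citet{T04}. A zero of order $q+1<\beta$ along a whole hypersurface would violate A2, but it is allowed along a subset of dimension $d-\alpha(q+1)$, and this produces $\Gamma_1$. In the critical case, logarithmically many scales contribute equally. Related estimates of the size of decision boundaries, and a logarithm of similar origin, were obtained by \citet{ZPY} for perturbed test points and perfect labels.

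Our lower bound with exponent $\Gamma_2$ holds even when $P_X$ is uniform on $[0,1]^d$. The other lower bounds use the freedom that A3 gives in choosing the support, and we do not claim them for uniform $P_X$.

\subsection{Consequences}

Without any condition on $P_X$, Theorem~\ref{thm:oracle} gives the exponent that \citet{AT} showed to be optimal for perfect labels under their mild density assumption.

\begin{corollary}\label{cor:mild}
Assume \eqref{eq:signal}, \emph{A1} and \emph{A2}, and let $i_0=0$ and $N\ge16$. Then $\cE(\hat C_n)\lesssim N^{-\beta(1+\alpha)/(2\beta+d+\alpha\beta)}$, with a constant depending only on $\alpha,\beta,d$ and $K$.
\end{corollary}

The next result makes precise two claims from the introduction.

\begin{proposition}\label{prop:limit}
In the setting of Theorem~\ref{thm:minimax}, fix $\rho^*$ and $a^*$, and let $n$ be large.

(i) If $\alpha\beta\le d$, then every classifier $C_n$ satisfies $\sup\Omega\bigl(\tilde\cE(C_n)\bigr)\gtrsim n^{-\alpha\beta/d}$.

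(ii) The lower bound in Theorem~\ref{thm:minimax}(i) holds with $N=n$ even if the noise changes only labels that differ from $\CB(X)$, and does so with probability at most $2\rho^*$.
\end{proposition}

For fixed $\alpha$ and $\beta$ we have $d\,\Gamma\to\beta(1+\alpha)$ as $d\to\infty$, so $\alpha\beta/d<\Gamma$ for all large $d$. For $\alpha=1$ and $\beta=2$, this holds when $d\ge6$. In such cases neither~\eqref{eq:CFS} nor Theorem~\ref{thm:exact} can yield the optimal rate for any classifier.

\appendix

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:exact}}

Let $\xi(x)=\mathbb P\{C(x)\ne\CB(x)\}$. On $\{s>0\}$ the two Bayes classifiers agree and $s=|\tilde f|$, so $\tilde\cE(C)\ge\int s\xi\,dP_X$. The inequality follows on integrating $|f|\xi\le\kappa s\xi+(|f|-\kappa s)_+$.

For sharpness, consider a set $A$ with $\{f\ne0,s=0\}\subseteq A\subseteq\{f\ne0\}$. The classifier equal to $1-\CB$ on $A$ and to $\tilde C^{\mathrm{Bayes}}$ elsewhere has $\cE=\int_A|f|\,dP_X$ and $\tilde\cE=\int_As\,dP_X$. If $0<\epsilon<\int s\,dP_X$, then by non-atomicity we can choose $\kappa>0$ and such an $A$ with
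\[
\{|f|>\kappa s\}\subseteq A\subseteq\{|f|\ge\kappa s\},\qquad\int_As\,dP_X=\epsilon .
\]
Then $\cE=\kappa\epsilon+\int(|f|-\kappa s)_+\,dP_X\ge\Omega(\epsilon)$. If $\epsilon\ge\int s\,dP_X$, take $A=\{f\ne0\}$ and $\kappa=0$. If $\epsilon=0$, take $A=\{f\ne0,s=0\}$ and let $\kappa\to\infty$. \qed

\subsection{The classifier and the proof of Theorem~\ref{thm:oracle}}\label{sec:construction}

In this subsection labels are coded as $\pm1$, and $Z_j=2\tilde Y_j-1$. Since $\phi$ is increasing and concave with $\phi(0)=0$, the quantity $\Phi_i(A,k)$ is increasing and subadditive in $A$, and
\begin{equation}\label{eq:Phi}
\Phi_i(A,k)\le\Phi_i(A,1)=P_X(A),\qquad
\Phi_{i'}(A,k')\le2^{d(i'-i)_+}\max(1,k/k')\,\Phi_i(A,k).
\end{equation}
Let $L(x,y)=x\log(e+y/x)$ for $x,y\ge0$, with $L(0,y)=0$. This function is increasing in both arguments, jointly concave and homogeneous of degree one, and $L(x,y)\ge x$.

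\begin{lemma}\label{lem:vote}
Let $\vartheta\in[-1,1]$. Suppose we are given countably many triples $(S_\iota,\sigma_\iota,\tau_\iota)$, with $S_\iota\subseteq\mathcal X$, $\sigma_\iota\in\{-1,1\}$ and $\tau_\iota\in(0,1]$, and weights $\pi_\iota>0$ with sum at most 1. From $m$ observations we can construct $G:\mathcal X\to\{-1,1\}$ such that
\[
\E P_X(S_\iota\cap\{G\ne\sigma_\iota\})\le\frac{32\log(1/\pi_\iota)}{m\tau_\iota^2}
\]
for every $\iota$ for which $\sigma_\iota(\tilde f-\vartheta)\ge\tau_\iota$ almost everywhere on $S_\iota$.
\end{lemma}

\begin{proof}
Start from $W_{\iota,0}=\pi_\iota$. For $j=1,\ldots,m$ and $\sigma=\pm1$, define
\[
M_{j,\sigma}=\sum_{\iota:\sigma_\iota=\sigma}\tau_\iota W_{\iota,j-1}\one_{S_\iota},\qquad
\xi_{j,\sigma}=\frac{M_{j,\sigma}}{M_{j,1}+M_{j,-1}},
\]
with $0/0=1/2$, and
\[
W_{\iota,j}=W_{\iota,j-1}\Bigl\{1+\frac{\tau_\iota\sigma_\iota}8(Z_j-\vartheta)\,\xi_{j,-\sigma_\iota}(X_j)\one_{S_\iota}(X_j)\Bigr\}.
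\]
The factor in braces lies in $[3/4,5/4]$. Since $M_{j,1}\xi_{j,-1}=M_{j,-1}\xi_{j,1}$, the total weight never changes, so $W_{\iota,m}\le1$. Using $\log(1+z)\ge z-z^2$ for $|z|\le1/4$, and conditioning on the past at each step, we obtain for $\iota$ as in the statement that
\[
\log\frac1{\pi_\iota}\ge\E\log\frac{W_{\iota,m}}{W_{\iota,0}}\ge\Bigl(\frac{\tau_\iota^2}8-\frac{\tau_\iota^2}{16}\Bigr)\sum_{j=1}^m\E\int_{S_\iota}\xi_{j,-\sigma_\iota}\,dP_X .
\]
Let $G(x)=1$ if and only if $\sum_j\xi_{j,1}(x)\ge m/2$. Then $\sum_j\xi_{j,-\sigma_\iota}\ge m/2$ wherever $G\ne\sigma_\iota$, and the result follows.
\end{proof}

Given $\vartheta$, call a set $E$ \emph{$(i,\ell,\tau,\sigma)$-separable} if for each $Q\in\cQ_i$ there is a polynomial $g$ of degree at most $\ell$ such that $g\ge0$ on $E\cap Q$, and $\sigma(\tilde f-\vartheta)\ge\tau$ almost everywhere on $Q\cap\{g\ge0\}$.

\begin{lemma}\label{lem:stage}
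Let $H\subseteq\mathcal X$, and let $|\vartheta|\le1$ be dyadic. From $H$, $\vartheta$, $i_0$ and $2m$ observations we can construct $G:\mathcal X\to\{-1,1\}$ with the following property. If $\tau\in[|\vartheta|,1]$ is dyadic, $E\subseteq H$ is $(i,\ell,\tau,\sigma)$-separable and $k=m\tau^2$, then
\[
\E P_X(E\cap\{G\ne\sigma\})\lesssim L\Bigl(\Phi_i(E,k),\frac{\tau}{|\vartheta|}\Phi_i(H,k)\Bigr)+\min\Bigl\{P_X(E),\frac{\Lambda_i}k\Bigr\},
\]
with a constant depending only on $\ell$, $d$ and $p$.
\end{lemma}

\begin{proof}
\emph{Construction.} For each $(i,\ell,\tau,\sigma)$, let $U$ consist of those of the first $\lceil m\tau^2\rceil$ feature vectors that lie in $H$. Let $k_Q$ be the number of them in $Q\in\cQ_i$, and let $\nu$ be the number of occupied cubes, that is, cubes with $k_Q\ge1$. Let $D$ be the dimension of the space of polynomials of degree at most $\ell$.

For an occupied $Q$, consider the $k_Q+2D$ linear equations stating that a polynomial vanishes at a given point of $U\cap Q$, or that a given coefficient equals $1$, or equals $-1$. Let $\mathcal L_Q$ be the collection of sets $Q\cap\bigcap_{j=0}^D\{g_j\ge0\}$ in which each $g_j$ is the unique solution of some $D$ of these equations. With $D'=D(D+1)$, we have $|\mathcal L_Q|\le(k_Q+2D)^{D'}$.

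For each non-empty collection $\mathcal A$ of occupied cubes and each choice of $S_Q\in\mathcal L_Q$ for $Q\in\mathcal A$, include the triple $(\bigcup_{Q\in\mathcal A}S_Q,\sigma,\tau)$ with weight
\[
\pi=\frac{2^{-\ell}|\vartheta|}{32\tau(1+|i-i_0|)^2}\cdot2^{-|\mathcal A|}\binom\nu{|\mathcal A|}^{-1}\prod_{Q\in\mathcal A}|\mathcal L_Q|^{-1}.
\]
Summed over all choices, including that of $(i,\ell,\tau,\sigma)$, the weights total at most 1. Let $G$ be given by Lemma~\ref{lem:vote}, applied to the last $m$ observations.

\emph{Approximating $E$.} If $k<1$, then $\Phi_i(E,k)=P_X(E)$ and the claim is trivial, so assume that $k\ge1$. Let $a_Q$ be the number of points of $U$ in $E\cap Q$, and let $\mathcal A=\{Q:a_Q\ge1\}$. For $Q\in\mathcal A$, scale the separating polynomial $g$ so that its coefficients lie in $[-1,1]$. The polynomials with coefficients in $[-1,1]$ that are non-negative on $U\cap E\cap Q$ form a compact polytope containing $g$. By Carath\'eodory's theorem, $g$ is a convex combination of vertices $g_0,\ldots,g_D$. These define a set $S_Q\in\mathcal L_Q$ with
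\[
U\cap E\cap Q\subseteq S_Q\subseteq\{g\ge0\}.
\]
Hence $S=\bigcup_{Q\in\mathcal A}S_Q$ satisfies the condition in Lemma~\ref{lem:vote}.

We bound $P_X(E\setminus S)$ by the compression argument of \citet{LW}. Given $a_Q=a>D'$, the points in $E\cap Q$ are independent with law $P_X(\cdot\mid E\cap Q)$. The set $S_Q$ results from one of at most $(a+2D)^{D'}$ selections of equations, each involving at most $D'$ of these points, and it contains all the others. So it misses more than a fraction $y$ of $E\cap Q$ with probability at most $(a+2D)^{D'}(1-y)^{a-D'}$. The expected fraction missed is therefore $\lesssim\log(a+2)/(a+1)\lesssim(a+1)^{p-1}$, and this bound is trivial for $a\le D'$. As $a_Q$ is binomial, $\E(a_Q+1)^{-1}\le1/\{kP_X(E\cap Q)\}$. By Jensen's inequality,
\begin{equation}\label{eq:missing}
\E P_X(E\setminus S)\lesssim\sum_Q\min\bigl\{P_X(E\cap Q),\,k^{p-1}P_X(E\cap Q)^p\bigr\}=\Phi_i(E,k).
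\end{equation}

\emph{The weight of $S$.} Let $V=\sum_Qk_Q^p$, so that $V\ge\nu\ge|\mathcal A|$. If $\mathcal A$ is non-empty, then $\log\binom\nu{|\mathcal A|}\le|\mathcal A|\log(eV/|\mathcal A|)$, and by concavity $\sum_{Q\in\mathcal A}\log k_Q\le p^{-1}|\mathcal A|\log(V/|\mathcal A|)$. Thus
\[
\log(1/\pi)\lesssim\Lambda_i+L\bigl(|\mathcal A|,\tau V/|\vartheta|\bigr).
\]
Since $\one_{\{a_Q\ge1\}}\le\phi(a_Q)$ and $k_Q^p=\phi(k_Q)$, Jensen's inequality gives $\E|\mathcal A|\le2k\Phi_i(E,k)$ and $\E V\le2k\Phi_i(H,k)$. Apply Lemma~\ref{lem:vote} conditionally on the first $m$ observations, use the concavity of $L$, and add~\eqref{eq:missing}. This proves the claim with $\Lambda_i/k$ as the last term. The minimum may be inserted because the left-hand side is at most $P_X(E)$.
\end{proof}

\noindent\textbf{Definition of $\hat C_n$.} We make one \emph{run} through the data for each dyadic $u\in[n^{-1/2},1]$. Put $J=\log_2(1/u)$, and for $0\le j\le J$ let $u_j=2^ju$ and $m_j=\lfloor2^{-j-2}n\rfloor$. Since $n\ge16$, we have $m_j\ge2^{-j-3}n$. Take disjoint blocks of the data of sizes $2m_j$, and let $H_{J+1}=\mathcal X$.

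For $j=J,\ldots,0$ in turn, apply Lemma~\ref{lem:stage} to block $j$ with $H=H_{j+1}$, once with $\vartheta=u_j$ and once with $\vartheta=-u_j$, obtaining $G_{j,1}$ and $G_{j,-1}$. Give the label $1$ to the points of $H_{j+1}$ where $G_{j,1}=1$. Give the label $-1$ to the remaining points of $H_{j+1}$ where $G_{j,-1}=-1$. Let $H_j$ be the set of points that are still unlabelled.

Finally, $\hat C_n(x)$ is the label from the run with the largest $u$ that labels $x$, and is $1$ if there is no such run.

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Constants depend only on $\beta$, $d$ and $p$. Rounding $\theta$ down to a dyadic number changes $\Psi$ by a factor of at most 4. Replacing $(f,K,t)$ by $(\theta f,\theta K,\theta t)$ then multiplies both $\E[|f(X)|\one_{\{\hat C_n(X)\ne\CB(X)\}}]$ and $\sum_tt\Psi(t)$ by $\theta$. We may therefore assume that $\theta=1$ and $N=n$. For dyadic $t$, define
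\[
\bar\Psi(t)=\frac1t\sum_{t'\ \mathrm{dyadic}}t'\Psi(t')\min(t/t',t'/t)^{1/2}.
\]
Then $\Psi\le\bar\Psi$, $\sum_tt\bar\Psi(t)\le6\sum_tt\Psi(t)<\infty$, and
\begin{equation}\label{eq:envelope}
2^{-3/2}\bar\Psi(t)\le\bar\Psi(2t)\le2^{-1/2}\bar\Psi(t).
\end{equation}
Let $E_{t,\sigma}=\{t<\sigma f\le2t\}$. It suffices to show that, for dyadic $t\le1/2$ and $\sigma=\pm1$,
\begin{equation}\label{eq:goal}
\E P_X(E_{t,\sigma}\cap\{\hat C_n\ne\sigma\})\lesssim\bar\Psi(t).
\end{equation}

On $Q\in\cQ_{i(t)}$, let $T$ be a Taylor polynomial with $|f-T|\le t/4$, and let $g=\sigma T-3t/4$. Then $g\ge0$ on $E_{t,\sigma}\cap Q$, and $\sigma\tilde f\ge\sigma f\ge t/2$ almost everywhere on $Q\cap\{g\ge0\}$. Hence every subset of $E_{t,\sigma}$ is
\begin{itemize}
\item[(a)] $(i(t),\ell,t/4,\sigma)$-separable for $\vartheta=\sigma u_j$, provided that $t\ge4u_j$;
\item[(b)] $(i(t),\ell,u_j,\sigma)$-separable for $\vartheta=-\sigma u_j$.
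\end{itemize}
Within a run, $H_{j+1}$ is independent of block $j$. We may thus apply Lemma~\ref{lem:stage} conditionally on $H_{j+1}$, and then move the expectation inside $L$ by concavity. Let $\varepsilon_j=\E P_X(H_j\cap\{|f|>4u_j\})$, with $\varepsilon_{J+1}=0$. Splitting $H_{j+1}$ according to whether $|f|\le8u_j$, and using~\eqref{eq:Phi}, we find that for $k\ge m_ju_j^2$,
\begin{equation}\label{eq:H}
\E\Phi_{i(t)}(H_{j+1},k)\le2^{d\{i(t)-i(4u_j)\}_+}2^{j+7}\Psi(4u_j)+\varepsilon_{j+1}.
\end{equation}

\emph{Part 1: unlabelled points.} We show by downward induction that
\begin{equation}\label{eq:induction}
\varepsilon_j\le c_12^j\bar\Psi(u_j)
\end{equation}
for a constant $c_1$. Let $t=2^lu_j\le1/2$ with $l\ge2$. On $E_{t,\sigma}\cap H_j$ we have $G_{j,\sigma}\ne\sigma$. Apply Lemma~\ref{lem:stage} to $E=E_{t,\sigma}\cap H_{j+1}$ using (a), so that $k=m_jt^2/16\ge2^{-j-7}nt^2$. By~\eqref{eq:Phi} and~\eqref{eq:envelope}, both $\Phi_{i(t)}(E,k)$ and the last term in that lemma are at most $2^{j+7}\Psi(t)\le2^{j+7-l/2}\bar\Psi(u_j)$. By~\eqref{eq:H} and the inductive hypothesis, $\E\Phi_{i(t)}(H_{j+1},k)\lesssim(1+c_1)2^j\bar\Psi(u_j)$. Summing over $l$ and $\sigma$ gives
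\[
\varepsilon_j\lesssim2^j\bar\Psi(u_j)\sum_{l\ge2}L\bigl(2^{-l/2},2^l(1+c_1)\bigr)\lesssim\log(e+c_1)\,2^j\bar\Psi(u_j),
\]
where the implicit constants do not depend on $c_1$. A large enough $c_1$ completes the induction.

\emph{Part 2: wrongly labelled points.} If $t<4n^{-1/2}$, then $P_X(E_{t,\sigma})\le16\Psi(t)$ by~\eqref{eq:Phi}. If $P_X(E_{t,\sigma})\le\Lambda_{i(t)}/(nt^2)$, then $P_X(E_{t,\sigma})\le\Psi(t)$. In either case~\eqref{eq:goal} holds. We may therefore assume that there is a run with $u=t/4$, and that $\Lambda_{i(t)}/(nt^2)\le\Psi(t)$.

Let $E'$ be the part of $E_{t,\sigma}$ that lies in cubes $Q\in\cQ_{i(t)}$ with $nt^2P_X(E_{t,\sigma}\cap Q)\ge1$. By the definition of $\phi$,
\[
P_X(E_{t,\sigma}\setminus E')\le\Psi(t),\qquad\Phi_{i(t)}(E',k)\le(nt^2/k)^{1-p}\Psi(t)\quad\text{for all }k>0 .
\]
If $\hat C_n$ errs at $x\in E'$, then either the run with $u=t/4$ leaves $x$ unlabelled, or a run with $u=2^{l-2}t$, $l\ge0$, gives $x$ the label $-\sigma$ at some stage $j$. By~\eqref{eq:induction} with $j=0$, points of the first kind have expected probability $\lesssim\bar\Psi(t)$.

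Points of the second kind lie in $E'\cap H_{j+1}$ and satisfy $G_{j,-\sigma}\ne\sigma$. Apply Lemma~\ref{lem:stage} using (b), so that $\tau=|\vartheta|$ and $k=m_ju_j^2\ge2^{j+2l-7}nt^2$. Both $\Phi_{i(t)}(E',k)$ and $\Lambda_{i(t)}/k$ are $\lesssim2^{-(j+l)/2}\Psi(t)$. Moreover $4u_j=2^{j+l}t$, so $i(t)-i(4u_j)\le(j+l)\lceil1/\beta\rceil$. By~\eqref{eq:H} and~\eqref{eq:induction}, $\E\Phi_{i(t)}(H_{j+1},k)\le c_2^{j+l+1}\bar\Psi(t)$ for a constant $c_2$. The total expected probability of such points is therefore
\[
\lesssim\sum_{j,l\ge0}(j+l+1)2^{-(j+l)/2}\,\bar\Psi(t)\lesssim\bar\Psi(t).
\]
This proves~\eqref{eq:goal}.
\end{proof}

\subsection{Proofs of the upper bounds from Section~\ref{sec:rates}}

We begin with a one-dimensional estimate of van der Corput type.

\begin{lemma}\label{lem:line}
Let $l\ge1$, and let $g$ be $l$ times continuously differentiable on a compact interval $I$, with $0<\max_I|g^{(l)}|\le A\min_I|g^{(l)}|$. There is a set $\mathcal Z$ of at most $l^2+2$ points such that
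\[
|g(y)|\gtrsim\dist(y,\mathcal Z)^j|g^{(j)}(y)|\qquad(y\in I,\ 1\le j\le l),
\]
with a constant depending only on $l$ and $A$.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ consist of the endpoints of $I$ and the zeros of $g,\ldots,g^{(l-1)}$. Rolle's theorem bounds its size. Suppose that $R=\dist(y,\mathcal Z)>0$, and let $I_j$ be the open interval with centre $y$ and radius $2^{j-l}R$. We show by downward induction that $\sup_{I_j}|g^{(j)}|\lesssim\mu_j:=\inf_{I_j}|g^{(j)}|$. This holds for $j=l$. Suppose that it holds for some $j\ge1$. Since $g^{(j-1)}$ and $g^{(j)}$ have constant signs on $I_j$, we have $|g^{(j-1)}|\ge2^{j-l-1}R\mu_j$ on $I_{j-1}$, while the oscillation of $g^{(j-1)}$ there is $\lesssim R\mu_j$. This gives the claim for $j-1$, and also shows that $|g^{(j-1)}(y)|\gtrsim R|g^{(j)}(y)|$. Iterating the last inequality proves the lemma.
\end{proof}

In the rest of this subsection, constants depend only on $\alpha,\beta,d$ and $K$. The next lemma sorts points by a local scale of the kind used by \citet{FP}. It does not assume that $\alpha\min(1,\beta)\le d$.

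\begin{lemma}\label{lem:geometry}
Let $P\in\mathcal P$, let $t\le1$ be dyadic, and put $h=2^{-i(t)}\asymp t^{1/\beta}$. Write $\#A$ for the number of cubes of $\cQ_{i(t)}$ that meet $A$. Then $A_t\cap\supp P_X$ is the union of a set $A_{t,0}$ and sets $A_{t,r}$, indexed by dyadic $r$ with $h\le r\lesssim1$, such that
\begin{align}
P_X(A_{t,0})&\lesssim t^\alpha,&\#A_{t,0}&\lesssim h^{\alpha b-d},\label{eq:flat}\\
P_X(A_{t,r})&\lesssim r^{\alpha b}(t/r^b)^{1/q},&\#A_{t,r}&\lesssim r^{\alpha b-1}h^{1-d}.\label{eq:steep}
\end{align}
If $q=0$, only $A_{t,0}$ is present. If $\alpha b>d$, then $A_{t,0}$ is empty unless $t\gtrsim1$, and $A_{t,r}$ is empty unless $r\gtrsim1$.
\end{lemma}

\begin{proof}
We have $0<b-q\le1$, and $D^qf$ is H\"older continuous with exponent $b-q$. Define
\[
\varrho(x)=\max_{0\le j\le q}\|D^jf(x)\|^{1/(b-j)}\lesssim1 .
\]
If $\varrho(x)\le r$ and $\|y-x\|\le cr$ with $c\le1$, then Taylor's theorem gives
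\begin{equation}\label{eq:taylor}
\|D^jf(y)-D^jf(x)\|\lesssim c^{b-q}r^{b-j}\qquad(0\le j\le q).
\end{equation}
In particular, $|f(y)|\lesssim r^b$. Fix $c$, let $r\lesssim1$, and take a maximal $cr$-separated set of points in a subset of $\{\varrho\le r\}\cap\supp P_X$. The balls of radius $cr/3$ around them are disjoint. Each has probability $\gtrsim r^d$ by A3, and their union has probability $\lesssim r^{\alpha b}$ by A2. So the subset is covered by $\lesssim r^{\alpha b-d}$ balls of radius $cr$ centred in it. In particular, if $\alpha b>d$, it is empty unless $r\gtrsim1$.

For a large dyadic constant $c_0$, let $A_{t,0}$ be the part of $A_t\cap\supp P_X$ where $\varrho\le c_0h$. For dyadic $r>c_0h$, let $A_{t,r}$ be the part where $r/2<\varrho\le r$, and let it be empty for smaller $r$. The covering bound and A2 give~\eqref{eq:flat} and the last assertion of the lemma.

Let $x_0\in A_{t,r}$. Then $\|D^lf(x_0)\|>(r/2)^{b-l}$ for some $l\le q$. Since $t\lesssim h^\beta\le h^b$, we have $|f(x_0)|\le2t\le(r/2)^b$ when $c_0$ is large. So $l\ge1$, and in particular $q\ge1$. The polynomial $v\mapsto\partial_v^lf(x_0)$ has modulus at least $\|D^lf(x_0)\|/2$ on a spherical cap whose radius depends only on $d$ and $q$. A homogeneous polynomial that vanishes on a cap is zero. By finite dimensionality and rotation invariance, the cap therefore contains a set $\mathcal V$ of $\lesssim1$ unit vectors such that
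\[
\|D^jf(y)\|\lesssim\max_{v\in\mathcal V}|\partial_v^jf(y)|\qquad(y\in\R^d,\ 1\le j\le q).
\]
By~\eqref{eq:taylor}, for a small constant $c$ we have $|\partial_v^lf|\asymp r^{b-l}$ on $B=B_{x_0}(2cr)$ for every $v\in\mathcal V$. Thus Lemma~\ref{lem:line} applies to $f$ on every chord of $B$ with direction in $\mathcal V$.

Taking $j=l$ in that lemma, a point of the chord with $|f|\le2t$ is within distance $\lesssim r(t/r^b)^{1/l}\le r(t/r^b)^{1/q}$ of $\mathcal Z$. By Fubini's theorem and the bound on the density,
\begin{equation}\label{eq:ballmass}
P_X(A_t\cap B)\lesssim r^d(t/r^b)^{1/q}.
\end{equation}

Next, let $y$ lie in a cube of $\cQ_{i(t)}$ that contains a point $x\in A_t\cap B_{x_0}(cr)$. If $c_0\ge d^{1/2}/c$, then $y\in B$. Expand $f(x)$ about $y$ to degree $l-1$. Since $t\lesssim h^b\le h^lr^{b-l}$, we obtain
\[
|f(y)|\lesssim\sum_{j=1}^{l-1}h^j\|D^jf(y)\|+h^lr^{b-l}\lesssim\max_{v\in\mathcal V}\max_{1\le j\le l}h^j|\partial_v^jf(y)| .
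\]
The maximum is positive. For a maximising $v$, Lemma~\ref{lem:line} shows that $y$ is within distance $\lesssim h$ of the set $\mathcal Z$ on its chord in direction $v$. By Fubini's theorem, these $y$ occupy volume $\lesssim hr^{d-1}$, so $\#\{A_t\cap B_{x_0}(cr)\}\lesssim(r/h)^{d-1}$. Multiplying this bound and~\eqref{eq:ballmass} by the covering number $r^{\alpha b-d}$ gives~\eqref{eq:steep}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:minimax}]
We take $N_0\ge16$. For $q\ge1$, put $\Delta=2+1/q+(d-1)/\beta$. Then
\begin{equation}\label{eq:exponents}
\Gamma_1=\frac{1+\alpha}{2+\alpha+(d-\alpha b)/\beta},\qquad\Gamma_2=\frac{1+1/q}\Delta .
\end{equation}
If $q=0$, then $\Gamma_1<1=\Gamma_2$. If $\alpha q=1$, then $\alpha b>1$, and so $\Gamma_2<\Gamma_1$ whenever $\alpha b\le d$. Hence
\begin{equation}\label{eq:critical}
\alpha b\le d\ \text{ and }\ \Gamma_1=\Gamma_2\quad\text{imply}\quad0<\alpha q<1 .
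\end{equation}
Let $\alpha'=\alpha$ if $\alpha b\le d$, and $\alpha'=1/q$ otherwise. Then $P_X(A_t)\lesssim t^{\alpha'}$, by A2 and Lemma~\ref{lem:geometry} respectively, and $\Gamma\le\Gamma':=(1+\alpha')/(2+\alpha')$. We apply Theorem~\ref{thm:oracle} with $p=1/(4+\alpha)$, so that $1-p>\Gamma'$.

\emph{Part 1: the first term of $\Psi$.} If $P_X(A)\le\mu$ and $\#A\le\nu$, then by H\"older's inequality
\begin{equation}\label{eq:holder}
t\,\Phi_{i(t)}(A,Nt^2)\le t\min\Bigl\{\mu,\ \mu^p\Bigl(\frac\nu{Nt^2}\Bigr)^{1-p}\Bigr\}.
\end{equation}
Suppose that $\mu$ is proportional to $t^{\gamma}$ with $0<\gamma\le\max(1,\alpha)$, and that $\nu$ is proportional to a non-positive power of $t$. Since $p(2+\gamma)<1$, the right-hand side of~\eqref{eq:holder} decays geometrically on both sides of the solution of $Nt^2\mu=\nu$. Its sum over dyadic $t$ is therefore of the order of $t\mu$ at that solution.

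The terms with $t\gtrsim1$ contribute $\lesssim N^{p-1}\le N^{-\Gamma}$ in total, by~\eqref{eq:holder} with $\mu,\nu\lesssim1$. For the others we use Lemma~\ref{lem:geometry} and subadditivity. The sets $A_{t,0}$ need to be considered only if $\alpha b\le d$, and then by~\eqref{eq:flat} and~\eqref{eq:exponents} they contribute $\lesssim N^{-\Gamma_1}$.

Now let $q\ge1$ and fix $r$. The sets $A_{t,r}$ occur only for $t\lesssim r^\beta$, and by~\eqref{eq:steep} they contribute at most a constant multiple of
\[
T(r)=r^{\alpha b-b/q}\min(t_r,r^\beta)^{1+1/q},\qquad\text{where }Nt_r^\Delta=r^{b/q-1}.
\]
We have $T(1)=N^{-\Gamma_2}$, which settles the case $\alpha b>d$, where $r\asymp1$. Suppose that $\alpha b\le d$. The two terms in the minimum agree at $r_*=N^{-1/\{2\beta+d+(\beta-b)/q\}}$. On each side of $r_*$, the function $T$ is proportional to a power of $r$, and the power is positive for $r\le r_*$. Moreover $T(r_*)=N^{-\Gamma_*}$, where
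\[
\Gamma_*=\frac{\beta+\alpha b+z}{2\beta+d+z}\quad\text{with }z=\frac{\beta-b}q .
\]
This fraction is strictly increasing in $z$ and equals $\Gamma_1$ at $z=\alpha(\beta-b)$. So $\Gamma_*\ge\Gamma_1$, with equality only if $b=\beta$ or $\alpha q=1$. The sum of $T(r)$ over dyadic $r\lesssim1$ is $\lesssim N^{-\min(\Gamma_*,\Gamma_2)}$ if $\Gamma_*\ne\Gamma_2$, and $\lesssim N^{-\Gamma_2}\log N$ otherwise. It is therefore $\lesssim N^{-\Gamma}$ unless $\Gamma_*=\Gamma_2=\Gamma_1$. In that case $b=\beta$ by~\eqref{eq:critical}, so the parameters are critical, and the sum is $\lesssim N^{-\Gamma}\log N$.

\emph{Part 2: the second term of $\Psi$.} Let $t_*\asymp N^{-1/(2+\alpha')}$ be dyadic. For $l\ge0$ we have $\Lambda_{i(2^lt_*)}\lesssim\Lambda_{i(t_*)}+l$, so this term contributes
\begin{equation}\label{eq:second}
\lesssim\sum_{t\le t_*}t^{1+\alpha'}+\sum_{t>t_*}\frac{\Lambda_{i(t)}}{Nt}\lesssim\Lambda_{i(t_*)}N^{-\Gamma'} .
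\end{equation}
The choice $i_0=i(t_*)$ gives the upper bound in~(i).

If $i_0=0$, then $\Lambda_{i(t_*)}\lesssim\log\log N$, and this factor is harmless when $\Gamma<\Gamma'$. Let $d\ge2$ and $\alpha\min(1,\beta)<d$. If $q=0$, then $\alpha b<d$. If $q\ge1$, then $\alpha b\le\alpha q+\alpha\le2$, with equality throughout only if $\alpha=q=1$. So either $\alpha b<d$ and $\Gamma_1<\Gamma'$, or $\alpha q=1$ and $\Gamma_2<\Gamma_1=\Gamma'$. This proves~(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mild}]
For $t\le1$, sum~\eqref{eq:holder} with $A=A_t$, $\mu\asymp t^\alpha$ and $\nu\asymp t^{-d/\beta}$. This gives the stated rate. The terms with $t>1$, and~\eqref{eq:second} with $\alpha'=\alpha$, are of smaller order.
\end{proof}

\subsection{Proofs of the lower bounds from Section~\ref{sec:rates}}

In the following version of Assouad's lemma, the noise hides every difference between the hypotheses except a difference of sign.

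\begin{lemma}\label{lem:assouad}
Let a fixed $P_X$ and functions $f_\omega$, $\omega\in\{-1,1\}^M$, define members of $\mathcal P$, with $|f_\omega|\le1/2$ and $|f_\omega-f_{\omega'}|\le\rho^*$. Suppose that there are disjoint sets $E_1,\ldots,E_M$ and numbers $t_j\le\rho^*$ with $Nt_j^2P_X(E_j)\lesssim1$ such that, almost everywhere, $0<\omega_jf_\omega\le t_j$ on $E_j$, and $\sgn f_\omega$ does not depend on $\omega$ outside $\bigcup_jE_j$. Then there are noise mechanisms satisfying Assumption~\emph{N} for which every classifier $C_n$ has
\[
\max_\omega\cE(C_n)\gtrsim\sum_j\int_{E_j}\min_\omega|f_\omega|\,dP_X,\qquad
\max_\omega\tilde\cE(C_n)\gtrsim\theta\sum_jt_jP_X(E_j).
\]
\end{lemma}

\begin{proof}
Let $\tilde f_\omega=\omega_j\theta t_j$ on $E_j$, and $\tilde f_\omega=\sgn(f_\omega)\max_{\omega'}|f_{\omega'}|$ elsewhere. On $E_j$, this is obtained in~\eqref{eq:ftilde} by taking $\rho_0+\rho_1=2\rho^*$ and $\rho_0-\rho_1=\tilde f_\omega-(1-2\rho^*)f_\omega$. The latter has modulus at most $t_j\le\rho^*$, so $\rho_0,\rho_1\in[0,1]$. The ratio in Assumption~N is
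\[
1-\frac{\tilde f_\omega}{(1-2\rho^*)f_\omega}\le1-\frac\theta{1-2\rho^*}=a^* .
\]
Elsewhere, we change only labels that differ from the Bayes label, with probability
\begin{equation}\label{eq:onesided}
\frac{|\tilde f_\omega|-|f_\omega|}{1-|f_\omega|}\le2\rho^*.
\end{equation}
This produces $\tilde f_\omega$, and the ratio in Assumption~N is non-positive.

If $\omega$ and $\omega'$ differ only in coordinate $j$, then $\tilde f_\omega$ and $\tilde f_{\omega'}$ differ only on $E_j$. The Kullback--Leibler divergence between the two laws of the training data is
\[
nP_X(E_j)\,\theta t_j\log\frac{1+\theta t_j}{1-\theta t_j}\le4Nt_j^2P_X(E_j)\lesssim1 .
\]
The two error probabilities of any test between laws at divergence $z$ sum to at least $e^{-z}/2$ \citep[Lemma~2.6]{T09}. Regard $C_n(x)$, for $x\in E_j$, as a test of $\omega_j$. Averaging over $\omega$ and integrating over $x$ gives both bounds.
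\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:minimax}]
Constants depend only on $\alpha,\beta$ and $d$. Each construction below satisfies A1--A3 with such a constant, which determines $K_0$. We tacitly multiply $f_\omega$ by a small constant to make $|f_\omega|\le1/2$. In each case $\max_jt_j$ and $\max|f_\omega-f_{\omega'}|$ tend to zero as $N\to\infty$, so they are at most $\rho^*$ for $N\ge N_0$.

\emph{Part 1: the marginal distributions.} Start from $[0,1]^d$ and repeatedly split some cubes into $2^d$ equal children. Call the cubes of the resulting finite partition \emph{leaves}. The \emph{core} of a leaf is the concentric closed cube with one eighth of its side. Let $P_X$ be uniform on the union of the cores, so that its density there is $8^d$.

This distribution satisfies A3. Indeed, let $x$ lie in the core of a leaf of side $r$, and let $u\le1$. If $u<2d^{1/2}r$, then $B_x(u)$ contains a part of that core with volume $\gtrsim u^d$. Otherwise it contains the leaf or an ancestor of it with side $\gtrsim u$, and the probability of such a cube equals its volume.

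When $\alpha b\le d$, let $\zeta=d-\alpha b$ and $n_i=\lceil2^{i\zeta}\rceil$. A \emph{tree of depth $I$} is obtained by splitting $n_i$ cubes of generation $i$, for $i=0,\ldots,I-1$. This is possible because $n_0=1$ and $n_{i+1}\le2^dn_i$. The tree has $\lesssim r^{-\zeta}$ leaves of side $r$, with total probability $\lesssim r^{\alpha b}$. Since $\zeta<d$, it has $\asymp r^{-\zeta}$ such leaves for all dyadic $r\in[2^{-I},c]$, where $c>0$ is a constant.

Let $\chi$ be a smooth function with values in $[0,1]$, equal to 1 on $[-1/16,1/16]^d$ and supported in $(-1/2,1/2)^d$. We use the standard fact that a sum of functions $r^\beta F((x-z)/r)$ supported in the interiors of disjoint cubes, with $r\le1$, satisfies A1 with a bounded constant if the functions $F$ do.

\emph{Part 2: the exponent $\Gamma_1$ when $b=\beta$ and $\alpha b\le d$.} Take the tree whose smallest leaves have side $h$, where $1\le Nh^{2\beta+d}\lesssim1$. On a leaf with centre $z$ and side $r>h$, let $f_\omega(x)=r^\beta\chi((x-z)/r)$. On the $j$th leaf of side $h$, let $f_\omega(x)=\omega_jh^\beta\chi((x-z)/h)$, and let $E_j$ be its core. Then
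\[
P_X(|f_\omega|\le u)\lesssim\sum_{r:\,r^\beta\le u}r^{\alpha\beta}\lesssim u^\alpha .
\]
Lemma~\ref{lem:assouad} with $t_j=h^\beta$ gives $\mathcal M_n\gtrsim h^{-\zeta+d+\beta}\asymp N^{-\Gamma_1}$.

\emph{Part 3: the exponent $\Gamma_1$ when $b=q+1<\beta$ and $\alpha b\le d$.} By the maximality of $q$ we have $\alpha b>1$, so $\zeta<d-1$ and $n_{i+1}\le2^{d-1}n_i$. We can therefore build trees in which only cubes touching the face $\{x_d=0\}$ are split. Choose dyadic $h$ and $w$ with
\[
Nh^{2\beta+\zeta+\alpha\beta}\asymp1,\qquad w^b\asymp h^\beta,
\]
so that $w<h$ for large $N$. Build such a tree down to side $h$. Among its cubes of side $h$ that touch the face, select $M\asymp h^{-\zeta}$ cubes $Q_j$ at mutual distances at least $h$. Inside each $Q_j$, build a rescaled tree of the same kind down to side $w$. There are still $\lesssim r^{-\zeta}$ leaves of each side $r$. Let $E_j$ be the union of the cores of those leaves in $Q_j$ that have side $w$ and touch the face. Then
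\[
P_X(E_j)\asymp(h/w)^\zeta w^d\asymp h^{\zeta+\alpha\beta}.
\]

Let the functions $\chi_j$ be rescaled translates of a fixed smooth function with values in $[0,1]$, such that $\chi_j=1$ on $Q_j$ and $\chi_j=0$ at distances greater than $h/4$ from $Q_j$. Put $t=(3w/4)^b\asymp h^\beta$, and on $[0,1]^d$ define
\[
f_\omega(x)=x_d^b+t\sum_j\omega_j\chi_j(x).
\]
After extension by a fixed smooth cut-off, this satisfies A1. On $E_j$ we have $0\le x_d\le9w/16$, so $\{1-(3/4)^b\}t\le\omega_jf_\omega\le2t$. On every other core, $x_d\ge7w/8$, so $f_\omega\ge\{1-(6/7)^b\}x_d^b>0$. Hence $|f_\omega|\gtrsim r^b$ on the core of every leaf of side $r$, and A2 follows as in Part~2. Lemma~\ref{lem:assouad} with $t_j=2t$ gives $\mathcal M_n\gtrsim h^{\beta+\alpha\beta}\asymp N^{-\Gamma_1}$.

\emph{Part 4: the exponent $\Gamma_2$ when $q\ge1$.} Write $y=(y',y_d)\in\R^{d-1}\times\R$. Let $\psi:\R^{d-1}\to[0,1]$ be smooth and supported in $(-1/2,1/2)^{d-1}$, with $\psi(0)=1$. For $\delta\le1/16$, define
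\[
F_\omega(y)=\chi(y)\Bigl\{y_d^q+\delta^\beta\sum_j\omega_j\psi(y'/\delta-j)\Bigr\},
\]
where the sum is over the $\asymp\delta^{1-d}$ points $j\in\mathbb Z^{d-1}$ with $\delta(j+[-1/2,1/2]^{d-1})\subseteq[-1/16,1/16]^{d-1}$. When $d=1$, there is one term and $\psi=1$. These functions satisfy A1 uniformly in $\delta$. Up to null sets, the sign of $F_\omega$ on $[-1/16,1/16]^d$ depends on $\omega$ only in the sets
\[
E_j'=\{y:|y_d|^q<\delta^\beta\psi(y'/\delta-j)\},
\]
and on $E_j'$ we have $0<\omega_jF_\omega\le2\delta^\beta$. The volume of $E_j'$ is $\asymp\delta^{d-1+\beta/q}$, and the integral of $\min_\omega|F_\omega|$ over it is $\asymp\delta^{\beta+d-1+\beta/q}$.

On a leaf with centre $z$ and side $r$, where $Nr^{2\beta+d}\ge1$, take
\[
f_\omega(x)=r^\beta F_\omega\Bigl(\frac{x-z}r\Bigr),\qquad\delta=\frac1{16}(Nr^{2\beta+d})^{-1/(\beta\Delta)},
\]
with $E_j=z+rE_j'$ and $t_j=2(r\delta)^\beta$. Then $Nt_j^2P_X(E_j)\asymp Nr^{2\beta+d}\delta^{\beta\Delta}\asymp1$. Also $t_j\le2N^{-1/\Delta}$, because $\beta\Delta>2\beta+d$. The contribution of this leaf to the first sum in Lemma~\ref{lem:assouad} is of order
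\begin{equation}\label{eq:leaf}
r^{\beta+d}\delta^{\beta+\beta/q}\asymp r^{\beta+d}(Nr^{2\beta+d})^{-\Gamma_2}.
\end{equation}
For any $a\in\R$, the set $\{y_d:|y_d^q+a|\le u\}$ has length $\lesssim u^{1/q}$. So the fraction of the core on which $|f_\omega|\le u$ is $\lesssim\min\{1,(u/r^\beta)^{1/q}\}$.

Now use the single leaf $[0,1]^d$. Assumption A2 holds because $\alpha\le1/q$, and~\eqref{eq:leaf} gives $\mathcal M_n\gtrsim N^{-\Gamma_2}$. The same calculation applies with $P_X$ uniform on $[0,1]^d$ if $\chi$ is replaced by a cut-off equal to 1 on $[-1/2,1/2]^d$.

\emph{Part 5: the critical case.} Take the tree of Part~2, and use the construction of Part~4 on every leaf, with separate coordinates of $\omega$ for different leaves. Since $\alpha<1/q$ by~\eqref{eq:critical},
\[
P_X(|f_\omega|\le u)\lesssim\sum_{r\ \mathrm{dyadic}}r^{\alpha\beta}\min\{1,(u/r^\beta)^{1/q}\}\lesssim u^\alpha .
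\]
For each dyadic $r\in[h,c]$ there are $\asymp r^{\alpha\beta-d}$ leaves of side $r$. By~\eqref{eq:leaf}, their total contribution is of order
\[
r^{\beta(1+\alpha)}(Nr^{2\beta+d})^{-\Gamma_2}=N^{-\Gamma},
\]
because $\Gamma_2=\Gamma_1=\beta(1+\alpha)/(2\beta+d)$. There are $\asymp\log N$ such values of $r$, so $\mathcal M_n\gtrsim N^{-\Gamma}\log N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
(i) Use the functions of Part~2, with the tree exponent $\zeta=d-\alpha\beta$, with $h\asymp n^{-1/d}$ and with $t_j=\rho^*$. Lemma~\ref{lem:assouad} gives $\max_\omega\tilde\cE(C_n)\gtrsim h^{\alpha\beta}\asymp n^{-\alpha\beta/d}$. For large $n$ there is a leaf of side $\asymp1$. On its core $\tilde f_\omega=f_\omega$, and the integral of $|f_\omega|$ over this core is at least a constant $c>0$. Hence, for every $\omega$,
\[
\Omega(\epsilon)\ge\inf_{\kappa\ge0}\{\kappa\epsilon+c(1-\kappa)_+\}=\min(\epsilon,c),
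\]
and the claim follows.

(ii) In the proof of Lemma~\ref{lem:assouad}, take $\tilde f_\omega=\omega_jt_j$ on $E_j$. Then $0\le|\tilde f_\omega|-|f_\omega|\le\rho^*$ almost everywhere, so the mechanism~\eqref{eq:onesided} can be used on all of $\mathcal X$. The first bound of that lemma, and hence Parts~2--5 above, then hold with $N=n$.
\end{proof}

\end{document}
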